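# On the scattering data of Jacobi matrices with $A_2$ spectral density on an interval or a homogeneous set

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Volberg and Yuditskii, the inverse scattering problem for a Jacobi matrix of Szegő class has a unique solution and invertible Marchenko operators $I+\mathcal H_{s_\pm}$ exactly when the $2\times2$ spectral density is a matrix $A_2$ weight. The density, however, is known only after the problem has been solved. Can this property be read from the reflection coefficient itself?

We give a necessary and sufficient condition, valid for every homogeneous spectrum. The transmission coefficient must split into two outer factors whose squared moduli are scalar $A_2$ weights, and whose phases give those of the two reflection coefficients wherever the reflection is almost total. For piecewise continuous data this is one explicit $A_2$ test. We also show that homogeneity cannot be replaced by the Widom condition together with the Direct Cauchy Theorem.

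## Main results

Volberg and Yuditskii [14] built a scattering theory for two-sided Jacobi matrices of Szegő class with homogeneous spectrum. Their main theorem, Theorem A below, is a test on the solution of the inverse problem. Here we prove an equivalent test on its data.

The closest earlier results concern CMV matrices. In the one-sided case the scattering function is unimodular, and Golinskii, Kheifets, Peherstorfer and Yuditskii [5] showed that the answer is the Helson–Szegő class. See also [2], [15] on strongly regular Nehari problems. In the two-sided case, with spectrum on an arc, Peherstorfer, Volberg and Yuditskii [9] found a *sufficient* condition on the data. In the absence of eigenvalues it is the matrix $A_2$ condition for $\left[\begin{smallmatrix}1&\bar s_+\\ s_+&1\end{smallmatrix}\right]$. That condition does not distinguish $s_+$ from $-s_+$. It also forces $(1-|s_+|^2)^{-1}\in L^1$, so it excludes a simple zero of the transmission coefficient at an edge of the spectrum. Our criterion is necessary as well as sufficient. As in [14], and unlike [9], we allow no eigenvalues.

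Let first $E=[-2,2]$ and $z(\zeta)=\zeta+1/\zeta$. A Jacobi matrix $J$ on $l^2(\mathbb Z)$ with spectrum $E$ is of Szegő class if its $2\times2$ spectral measure is $\rho(x)\,dx$ with $\log\det\rho(z(t))\in L^1(\mathbb T)$. The reflection coefficients of such matrices are exactly the functions $s_+$ on $\mathbb T$ with
$$
|s_+|\le1,\qquad \overline{s_+(\bar t)}=s_+(t),\qquad \log(1-|s_+|^2)\in L^1. \tag{0.1}
$$
The transmission coefficient $s$ is the outer function with $|s|^2=1-|s_+|^2$, $s(0)>0$, and $s_-=-\bar s_+s/\bar s$. The Hankel operator $\mathcal H_{s_\pm}$ sends $f\in H^2$ to the projection of $\bar t(s_\pm f)(\bar t)$ onto $H^2$. A *solution* is a Jacobi matrix of Szegő class with the given data.

**Theorem A** [14]. *The following statements are equivalent.*

1. *The spectral density of a solution satisfies the matrix $A_2$ condition on $E$.*
2. *The solution is unique and both operators $I+\mathcal H_{s_\pm}$ are invertible.*

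A scalar weight $w$ belongs to $A_2(E)$ if
$$
\sup_I\ |I|^{-2}\int_{I\cap E}w\,dx\int_{I\cap E}w^{-1}dx<\infty ,
$$
where $I$ runs over the intervals centered on $E$. Its Szegő function $D_w$ is the outer function with $|D_w|^2=w\circ z$, $D_w(0)>0$. The lower semicircle is mapped onto the upper side $E+i0$ of the spectrum. In this way we regard $s$, $s_\pm$ and $D_w$ as functions of $x\in E$.

**Theorem 0.1.** *Statement 2 holds if and only if there are $w_\pm\in A_2(E)$ and $\delta>0$ such that*
$$
s=D_{w_+}D_{w_-},\qquad 
s_\pm=i\,|s_\pm|\,D_{w_\pm}\big/\,\overline{D_{w_\pm}}\quad\text{a.e. on }\{x\in E:|s(x)|\le\delta\}. \tag{0.2}
$$

**Corollary 0.1.** *Let $s_+$ be continuous on $\mathbb T$. Then statement 2 holds if and only if*
$$
(1-|s_+|^2)\,(2-x)^{a/2}(2+x)^{-b/2}\in A_2([-2,2]),\qquad a=s_+|_{t=1},\quad b=s_+|_{t=-1}.
$$

If $s$ has a simple zero at $t=1$, this requires $a=-1$. That is the edge condition of the classical theory [7]. The value $+1$ is a known source of ambiguity for the Schrödinger equation [1].

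Now let $E=[b_0,a_0]\setminus\bigcup_{j\ge1}(a_j,b_j)$ be homogeneous [3]: there is $\eta>0$ such that $|E\cap(x-\delta,x+\delta)|\ge\eta\delta$ for $x\in E$, $0<\delta<1$. We keep the setting of [14]:

- $z:\mathbb D/\Gamma\to\Omega=\bar{\mathbb C}\setminus E$ is the uniformization, with $z(0)=\infty$ and $(\zeta z)(0)>0$.
- The fundamental set $\mathbb E\subset\mathbb T$ lies on the boundary of the preimage of $\bar{\mathbb C}\setminus[b_0,a_0]$ containing $0$. Its lower half $\mathbb E_-$ is identified with $E+i0$.
- The role of $H^2$ is played by $A_1^2(\Gamma,\alpha)$, the space of automorphic forms of weight one and character $\alpha$ that are of Smirnov class and square integrable on $\mathbb E$. The signs in $\Gamma$ are fixed so that the form $\sqrt{-z'}$ has trivial character [14, (4.3)].

The *data* are a character $\alpha_+$ and a function $s_+$ of character $\alpha_+^{-2}$ satisfying (0.1). The character of $s$ is denoted by $\alpha_+^{-1}\alpha_-^{-1}$, and $\mathcal H_{s_\pm}$ acts in $A_1^2(\Gamma,\alpha_\pm)$. Theorem A holds in this generality [14, Theorems 3.1, 5.1].

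**Definition.** A weight $w\in A_2(E)$ is *adapted* to the data if $D_w$ has character $\alpha_+^{-1}$ and for every $\epsilon>0$ there is $\delta>0$ such that
$$
|s_+-iD_w/\overline{D_w}|\le\epsilon\quad\text{a.e. on }\{x\in E:|s(x)|\le\delta\}.
$$

**Theorem 0.2.** *Let $E$ be homogeneous. Statements 1 and 2 are equivalent to each of the following.*

3. *There is an adapted weight $w$ such that $(1-|s_+|^2)/w\in A_2(E)$.*
4. *Adapted weights exist, and $(1-|s_+|^2)/w\in A_2(E)$ for every one of them.*
5. *There are $w_\pm\in A_2(E)$ and $\delta>0$ such that $D_{w_\pm}$ has character $\alpha_\pm^{-1}$ and (0.2) holds.*

Theorem 0.1 is a special case. By statement 4, any one adapted weight decides the question.

A character can be regarded as a unimodular function $\alpha(x)$ on $\mathbb R\setminus E$. It is the multiplier in the relation $F(x-i0)=\alpha(x)F(x+i0)$ for the branch in $\bar{\mathbb C}\setminus[b_0,a_0]$ of a function with this character. It equals $1$ outside $[b_0,a_0]$ and an arbitrary constant on each gap. We combine the data into functions on the whole line:
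$$
r_\pm=-is_\pm\ \text{ on }E,\qquad r_\pm=\alpha_\pm\ \text{ on }\mathbb R\setminus E. \tag{0.3}
$$
The next theorem separates the two halves of statement 2.

**Theorem 0.3.** *Let $E$ be homogeneous. For each sign, $I+\mathcal H_{s_\pm}$ is invertible if and only if $\|r_\pm-\varphi_\pm\|_{L^\infty(\mathbb R)}<1$ for some $\varphi_\pm\in H^\infty(\mathbb C_+)$. If $\varphi_+,\varphi_-$ are any two such functions, the solution is unique if and only if $\varphi_+\varphi_-+s^2$ is outer in $\mathbb C_+$.*

**Corollary 0.2.** *Let $E$ be a finite system of intervals, and let $r_+$ be continuous except for finitely many jumps. Let $x_k$ be the jumps at which both one-sided limits are unimodular, and write*
$$
r_+(x_k-0)=e^{i\pi\kappa_k}r_+(x_k+0),\qquad -1<\kappa_k\le1 .
$$
*Then statement 2 holds if and only if all $\kappa_k<1$ and*
$$
(1-|s_+|^2)\prod_k|x-x_k|^{-\kappa_k}\in A_2(E).
$$

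For instance, if $|s|\asymp|x-x_k|^\beta$ near $x_k$, with $\beta>0$, the condition at this point is $2\beta-1<\kappa_k<1$.

**Corollary 0.3.** *Let $E$ be homogeneous. A function $0<w\le1$ on $E$ equals $|s|$ for some data satisfying statement 2 if and only if $w\in A_2(E)$.*

The function theory behind the scattering problem is available in every Widom domain with the Direct Cauchy Theorem (DCT) [6]. One could therefore expect Theorem 0.2 to hold there. It does not.

**Theorem 0.4.** *There exist a compact set $E\subset\mathbb R$, whose complement is a regular Widom domain with DCT, and a character $\alpha$ that is not the character of $D_w$ for any $w\in A_2(E)$.*

On this set take $s_+=0$, $\alpha_+=\alpha^{-1}$. Both Hankel operators vanish, and the uniqueness criterion ($\mathfrak d=0$ below) is just DCT. But no adapted weight exists.

Sufficiency in Theorem 0.2 is proved by deforming the scattering matrix to a diagonal one. For necessity we move the problem to the half-plane. There we use a theorem of Nicolau and Suárez [8], which strengthens Treil's stable rank theorem [13].

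## On the two sides of the spectrum

Until the last section $E$ is homogeneous. We write $F_1(x)=F(x+i0)$ and $F_2(x)=F(x-i0)$. For a symmetric function, $F(\bar z)=\overline{F(z)}$, we write $F$ for $F_1$, so that $F_2=\bar F$. The functions $s$ and $D_w$ are symmetric, and
$$
r_-\,\bar s=\bar r_+\,s\quad\text{a.e. on }\mathbb R. \tag{1.1}
$$

Let $\mathcal E(\alpha)$ be the space of functions in $\Omega$ of character $\alpha$ that lift to the Smirnov class, vanish at $\infty$, and satisfy
$$
\|F\|^2=\int_E(|F_1|^2+|F_2|^2)\,dx<\infty .
$$
As in [14, (4.1)–(4.3)], the substitution $f=\sqrt{-z'}\,F\circ z$ identifies $A_1^2(\Gamma,\alpha)$ with $\mathcal E(\alpha)$. For $t\in\mathbb E_-$ and $x=z(t)$ it gives
$$
f(t)=\sqrt{-z'}(t)F_1(x),\qquad \bar tf(\bar t)=-i\sqrt{-z'}(t)F_2(x).
$$
Hence $2\pi\|f\|^2=\|F\|^2$. The metric $\|f\|^2_{s_\pm}=\langle f+\bar t(s_\pm f)(\bar t),f\rangle$ becomes
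$$
2\pi\|f\|_{s_\pm}^2=q_\pm(F):=\int_E\big(|F_2-r_\pm F_1|^2+|sF_1|^2\big)dx. \tag{1.2}
$$
So $I+\mathcal H_{s_\pm}$ is invertible if and only if $q_\pm$ is *coercive*, that is, $q_\pm(F)\ge c\|F\|^2$ on $\mathcal E(\alpha_\pm)$ with some $c>0$.

We use three known facts. Numbers in [14] refer to the arXiv version.

**(a)** DCT holds in $\Omega$ (see [11], [14]). In particular,
$$
\int_E(G_1\bar F_2-G_2\bar F_1)\,dx=0,\qquad F\in\mathcal E(\alpha),\ G\in\mathcal E(\alpha^{-1}). \tag{1.3}
$$

**(b)** Let $L^2_{s_\pm}$ be the completion of $L^2(\mathbb E)$ in the metric (1.2). The relations $sf^\mp=\bar tf^\pm(\bar t)+s_\pm f^\pm$ identify $L^2_{s_-}$ unitarily with $L^2_{s_+}$. Let $\mathcal K_\pm$ be the closure of $A_1^2(\Gamma,\alpha_\pm)$ in $L^2_{s_\pm}$, regarded as a subspace of $L^2_{s_+}$. Every solution $J$ has a unique scattering representation $\mathcal F:l^2(\mathbb Z)\to L^2_{s_+}$. It is unitary, it turns $J$ into multiplication by $z$, and $\mathcal F\,l^2(\mathbb Z_\pm)\supset\mathcal K_\pm$. For each sign there is a solution for which this inclusion is an equality [14, Theorems 0.5, 1.1, Lemmas 1.3, 1.4, 1.7].

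**(c)** The Cauchy integral of a function in $L^1(E)$ lifts to the Smirnov class [11, Theorem D]. If $w\in A_2(E)$, its boundary values define bounded operators in $L^2(E,w\,dx)$ [14, Theorem 5.1], an extension of [12].

The first part of (c), applied to $w^{\pm1}$, shows that $\log w\circ z\in L^1(\mathbb T)$ for $w\in A_2(E)$. Thus $D_w$ exists.

Put $\mathfrak d=\dim\big(L^2_{s_+}\ominus(\mathcal K_+\oplus\mathcal K_-)\big)$. For a bounded scalar or matrix function $U$ on $E$ let
$$
A_UF=F_2-UF_1 .
$$
The main example is
$$
V=\begin{bmatrix}r_-&-is\\-is&r_+\end{bmatrix},\qquad A_V:\mathcal E(\alpha_-)\oplus\mathcal E(\alpha_+)\to L^2(E,\mathbb C^2).
$$
The matrix $V$ is unitary by (1.1).

**Lemma 1.1.** *We have*
$$
\|A_V(F^-,F^+)\|^2=q_-(F^-)+q_+(F^+). \tag{1.4}
$$
*The closure of the range of $A_V$ has codimension $\mathfrak d$, and the solution is unique if and only if $\mathfrak d=0$. Consequently, statement 2 holds if and only if $A_V$ is invertible.*

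*Proof.* The vectors
$$
A_V(0,F^+)=(isF_1^+,\ F_2^+-r_+F_1^+),\qquad A_V(F^-,0)=(F_2^--r_-F_1^-,\ isF_1^-) \tag{1.5}
$$
have squared norms $q_+(F^+)$ and $q_-(F^-)$. By (1.1) their scalar product is
$$
i\int_E\big(sF_1^+\overline{F_2^-}-\bar sF_2^+\overline{F_1^-}\big)dx .
$$
It vanishes by (1.3), since $sF^+\in\mathcal E(\alpha_-^{-1})$. This proves (1.4).

Up to the factor $\sqrt{2\pi}$, the right-hand sides in (1.5) define unitary maps of $L^2_{s_+}$ and $L^2_{s_-}$ onto $L^2(E,\mathbb C^2)$. The identification in (b) reads $isF_1^\mp=F_2^\pm-r_\pm F_1^\pm$, so the two maps agree. Thus the closure of the range of $A_V$ is the image of $\mathcal K_+\oplus\mathcal K_-$.

If the solution is unique, both inclusions in (b) are equalities for it, and $\mathfrak d=0$. If $\mathfrak d=0$, they are equalities for every solution. Any two solutions are then intertwined by a unitary operator preserving $l^2(\mathbb Z_\pm)$. The block of $J$ from $l^2(\mathbb Z_-)$ to $l^2(\mathbb Z_+)$ is $p_0\langle\cdot,e_{-1}\rangle e_0$, with $p_0>0$. So the two solutions have the same $p_0$, and the intertwining operator multiplies $e_{-1}$ and $e_0$ by constants. They therefore have the same half-line spectral measures, and coincide. $\square$

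**Lemma 1.2.** *Let $w\in A_2(E)$, let $D=D_w$ have character $\alpha^{-1}$, and let $u=D/\bar D$. Then $A_u:\mathcal E(\alpha)\to L^2(E)$ and $A_{\bar u}:\mathcal E(\alpha^{-1})\to L^2(E)$ are invertible.*

*Proof.* For $h\in L^2(E)$ put
$$
F(z)=\frac1{2\pi i\,D(z)}\int_E\frac{\overline{D(x)}h(x)}{z-x}\,dx .
$$
By (c), $F\in\mathcal E(\alpha)$, and the jump formula gives $A_uF=h$. Replacing $w$ by $1/w$, we see that $A_{\bar u}$ is onto as well.

If $A_uF=0$, then (1.3) says that $F_1$ is orthogonal to the range of $A_{\bar u}$. Hence $F=0$. The same argument applies to $A_{\bar u}$. $\square$

In particular, $\mathcal E(1)$ consists of the Cauchy integrals of functions in $L^2(E)$.

**Lemma 1.3.** *Let $w$ be adapted, $u_+=D_w/\overline{D_w}$ and $u_-=\bar u_+s/\bar s$. Then $A_V$ is invertible if and only if $A_{u_-}:\mathcal E(\alpha_-)\to L^2(E)$ is invertible.*

*Proof.* By (1.1) we can write $r_\pm=|r_+|e^{\pm i\beta}u_\pm$ on $E$, with $\beta$ real and $|\beta|\le\pi$. For $0\le\tau\le1$ put
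$$
r_{\pm,\tau}=\sqrt{1-\tau^2|s|^2}\,e^{\pm i\tau\beta}u_\pm,\qquad 
V_\tau=\begin{bmatrix}r_{-,\tau}&-i\tau s\\-i\tau s&r_{+,\tau}\end{bmatrix}.
$$
This path is continuous in $L^\infty$ and joins $\operatorname{diag}(u_-,u_+)$ to $V$. Since $w$ is adapted, for every $\epsilon>0$ there is $C_\epsilon$ such that
$$
|r_{\pm,\tau}-u_\pm|\le\tau|\beta|+\tau^2|s|^2\le\epsilon+C_\epsilon\tau|s|. \tag{1.6}
$$

We show first that $A_{u_-}$ is bounded below if $A_V$ is. For $F\in\mathcal E(\alpha_-)$, relations (1.4) and (1.6) with $\tau=1$ give
$$
c\|F\|\le q_-(F)^{1/2}\le\|A_{u_-}F\|+\epsilon\|F\|+(C_\epsilon+1)\|sF_1\|.
$$
But $sF\in\mathcal E(\alpha_+^{-1})$ and $A_{\bar u_+}(sF)=\bar s\,A_{u_-}F$. By Lemma 1.2, $\|sF_1\|\le C\|A_{u_-}F\|$. It remains to take $\epsilon=c/2$.

So under either of the two assumptions, $\|A_{u_\pm}F\|\ge c\|F\|$ on $\mathcal E(\alpha_\pm)$ for some $c>0$. Using (1.6) with $\epsilon=c/2$, we get
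$$
\tfrac c2\|F\|\le\|F_2-r_{\pm,\tau}F_1\|+C_\epsilon\|\tau sF_1\|,\qquad F\in\mathcal E(\alpha_\pm).
$$
The pair $r_{\pm,\tau}$ satisfies (1.1), so the proof of (1.4) applies to $V_\tau$. Hence the operators $A_{V_\tau}$ are bounded below uniformly in $\tau$. By the method of continuity, $A_V$ is invertible if and only if $A_{V_0}=A_{u_-}\oplus A_{u_+}$ is. The operator $A_{u_+}$ is invertible by Lemma 1.2. $\square$

*Proof of Theorem 0.2, the sufficiency part.* The implications $4\Rightarrow3$ and $5\Rightarrow3$ are immediate. Assume 3. Then $s/D_w$ is the Szegő function of an $A_2(E)$ weight. Its character is $\alpha_-^{-1}$, and its ratio to its conjugate is $u_-$. Lemmas 1.2, 1.3 and 1.1 give statement 2. $\square$

## From the domain to the half-plane

From now on $H^p=H^p(\mathbb C_+)$, and $\omega(z,e)$ is the harmonic measure of $e\subset\mathbb R$ in $\mathbb C_+$. For the classical theorems on these spaces and on Toeplitz operators $T_U$ see [4], [10].

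**Lemma 2.1.** *For every character $\alpha$ there is a symmetric function $\chi_\alpha$ in $\Omega$, of character $\alpha$, such that $\chi_\alpha$ and $1/\chi_\alpha$ are bounded.*

*Proof.* For $j\ge0$ let $\gamma_j$ be the upper semicircle with end points $a_j,b_j$, and let $\gamma=\bigcup\gamma_j$. A point $z\in\gamma$ is within $\sqrt2\operatorname{Im}z$ of $E$. By homogeneity, $\omega(z,E)\ge c>0$ on $\gamma$. Since the gaps are disjoint, arc length on $\gamma$ is a Carleson measure:
$$
\int_\gamma|h|\,|dz|\le C_0\int_{\mathbb R}|h|\,dx,\qquad h\in H^1,
$$
with $C_0\ge1$. Let $W$ be outer in $\mathbb C_+$, with $|W|=1/(2C_0)$ off $E$ and $|W|=M$ on $E$. Fix $M\ge1$ so large that $|W|\ge1$ on $\gamma$.

Let $E_n=[b_0,a_0]\setminus\bigcup_{j=1}^n(a_j,b_j)$. Consider the real $n$-dimensional space of functions
$$
h(z)=p(z)\Big(\prod_{j=0}^n(z-a_j)(z-b_j)\Big)^{-1/2},\qquad p\in\mathbb R[z],\ \deg p<n .
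$$
They belong to $H^1$, are real on $\mathbb R\setminus E_n$, and are imaginary on $E_n$. Apply the Fejér–Riesz inequality in the disks with diameters $(a_j,b_j)$, and in the exterior of the disk with diameter $(b_0,a_0)$, where $h=O(z^{-2})$. This gives
$$
\int_{\mathbb R\setminus E_n}|h|\le\int_\gamma|hW|\,|dz|\le C_0M\int_{E_n}|h|+\frac12\int_{\mathbb R\setminus E_n}|h| .
$$
We obtain a form of Zinsmeister's inequality [16], with $C$ independent of $n$:
$$
\int_{\mathbb R\setminus E_n}|h|\,dx\le C\int_{E_n}|h|\,dx. \tag{2.1}
$$

Write $\alpha=e^{-2i\theta_j}$ on $(a_j,b_j)$, with $0\le\theta_j<\pi$. By (2.1) and the Hahn–Banach theorem there is a real function $\phi$ on $E_n$, $|\phi|\le\pi C$, such that for all $h$
$$
\int_{E_n}\phi\operatorname{Im}h\,dx+\sum_{j=1}^n\theta_j\int_{a_j}^{b_j}h\,dx=0. \tag{2.2}
$$
Let $g_n$ be the symmetric analytic function in $\bar{\mathbb C}\setminus[b_0,a_0]$ whose real part solves the Dirichlet problem in $\bar{\mathbb C}\setminus E_n$ with data $\phi$. By symmetry, $\operatorname{Im}g_n(x+i0)$ vanishes outside $[b_0,a_0]$ and is a constant $\theta_j'$ on $(a_j,b_j)$, $1\le j\le n$.

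Since $g_n(z+i)^{-1/2}\in H^4$ and $h(z+i)^{1/2}\in H^{4/3}$, we have $\int_{\mathbb R}g_nh\,dx=0$. The imaginary part of this identity is (2.2) with $\theta_j'$ in place of $\theta_j$. If all $n$ integrals $\int_{a_j}^{b_j}h$ vanish, then $p$ has $n$ zeros and $h=0$. So these integrals can be prescribed arbitrarily, and $\theta_j'=\theta_j$.

As $|\operatorname{Re}g_n|\le\pi C$, a subsequence of the $g_n$ converges to some $g$, locally uniformly up to each side of each gap. Put $\chi_\alpha=e^g$. If there are finitely many gaps, no limit is needed. $\square$

Let $X=H^2(\mathbb C_+)\oplus H^2(\mathbb C_-)$, regarded as a space of functions on $\mathbb C\setminus\mathbb R$.

**Lemma 2.2.** *The operator $j_\alpha F=(F_2-\alpha F_1)|_{\mathbb R\setminus E}$ maps $X$ onto $L^2(\mathbb R\setminus E)$. Its kernel is $\mathcal E(\alpha)$, and the norms of $X$ and $\mathcal E(\alpha)$ are equivalent there.*

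*Proof.* The map $F\mapsto F_2-F_1$ is unitary from $X$ onto $L^2(\mathbb R)$, and its inverse is a Cauchy integral. So for $\alpha=1$ the claim follows from the remark after Lemma 1.2. Multiplication by $\chi_\alpha$ is an automorphism of $X$ and maps $\mathcal E(1)$ isomorphically onto $\mathcal E(\alpha)$. Finally, $j_\alpha(\chi_\alpha F)=\bar\chi_\alpha\,j_1F$. $\square$

We extend $V$ to $\mathbb R\setminus E$ by $\operatorname{diag}(\alpha_-,\alpha_+)$. Likewise, when $A_u$ acts on $\mathcal E(\alpha)$, we extend the scalar function $u$ by $\alpha$.

**Lemma 2.3.** *Let $U=V$ or $U=u$. Then $A_U$ and $T_U$ have kernels of equal dimension and ranges of equal codimension.*

*Proof.* Define $\hat AF=F_2-UF_1\in L^2(\mathbb R)$ for $F\in X$, with vector values if $U=V$. By Lemma 2.2, $\ker\hat A=\ker A_U$ and
$$
L^2(\mathbb R)/\operatorname{ran}\hat A\cong L^2(E)/\operatorname{ran}A_U .
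$$
Also $\ker\hat A\cong\ker T_U$ and $\operatorname{ran}\hat A=H^2(\mathbb C_-)\oplus\operatorname{ran}T_U$. $\square$

**Lemma 2.4.** *Let $D$ be outer in $\mathbb C_+$, with $|D|^2\in A_2(\mathbb R)$ and $D/\bar D=\alpha$ off $E$. Then $w=|D|^2|_E$ belongs to $A_2(E)$, $D=\pm D_w$, and $D_w$ has character $\alpha^{-1}$.*

*If $u$ is unimodular on $\mathbb R$, $u=\alpha$ off $E$, and $T_u$ is invertible, then $u=D/\bar D$ for such a function $D$.*

*Proof.* Clearly $w\in A_2(E)$. The function $K=D\chi_\alpha$ is real on $\mathbb R\setminus E$, and $K^{\pm1}/(z+i)\in H^2$. By the reflection principle, $K^{\pm1}$ extend holomorphically to $\Omega$, including $\infty$. Hence
$$
K^{\pm1}-K^{\pm1}(\infty)\in\ker j_1=\mathcal E(1).
$$
Both $K$ and $1/K$ lift to the Smirnov class, so $K$ lifts to an outer function. Thus $D=K/\chi_\alpha$ is outer in $\Omega$, symmetric, and of character $\alpha^{-1}$. Therefore $D=\pm D_w$.

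The last statement is the Devinatz–Widom theorem, combined with the theorems of Helson–Szegő and Hunt–Muckenhoupt–Wheeden. $\square$

By Lemma 1.1, the next theorem contains Theorem 0.3. The degree of an inner function is infinite unless it is a finite Blaschke product.

**Theorem 2.1.** *For each sign, $q_\pm$ is coercive if and only if $\|r_\pm-\varphi_\pm\|_\infty<1$ for some $\varphi_\pm\in H^\infty$. Given two such functions, put $\Delta=\varphi_+\varphi_-+s^2$. Then $1/\Delta\in L^\infty(\mathbb R)$, and $\mathfrak d$ is the degree of the inner factor of $\Delta$.*

*Proof.* We drop the sign. Formula (1.2) defines a bounded nonnegative form $q$ on $X$, and
$$
q(F)+\|j_\alpha F\|^2=\|F\|_X^2-2\operatorname{Re}\int_{\mathbb R}rF_1\bar F_2\,dx. \tag{2.3}
$$
By Nehari's theorem, the right-hand side is coercive on $X$ if and only if $\operatorname{dist}(r,H^\infty)<1$. In that case $q$ is coercive on $\ker j_\alpha=\mathcal E(\alpha)$.

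Conversely, let $q$ be coercive on $\mathcal E(\alpha)$. By Lemma 2.2, every $F\in X$ is a sum $F'+F''$ with $F'\in\mathcal E(\alpha)$ and $\|F''\|_X\le C\|j_\alpha F\|$. Then
$$
\|F'\|_X\le Cq(F')^{1/2}\le Cq(F)^{1/2}+C'\|j_\alpha F\|,
$$
so (2.3) is coercive.

Now let $\|r_\pm-\varphi_\pm\|_\infty\le1-\epsilon$, and put
$$
\mathcal G=\begin{bmatrix}\varphi_-&-is\\-is&\varphi_+\end{bmatrix},\qquad\det\mathcal G=\Delta .
$$
We claim that $\operatorname{Re}(V^*\mathcal G)\ge\epsilon I$ a.e. on $\mathbb R$. On $E$ this holds because $V$ is unitary and $\|V-\mathcal G\|\le1-\epsilon$. Off $E$, the diagonal entries $\bar\alpha_\pm\varphi_\pm$ of $V^*\mathcal G$ have real part at least $\epsilon$. The off-diagonal entries $-i\bar\alpha_\pm s$ form a skew-Hermitian matrix by (1.1). This proves the claim.

It follows that $\mathcal G^{-1}\in L^\infty$ and that $T_V^*T_{\mathcal G}=T_{V^*\mathcal G}$ is invertible. Hence $\mathcal GH^2(\mathbb C^2)$ is closed and complementary to $\ker T_V^*$. The operators $A_V$ and $T_V$ are bounded below, so Lemmas 1.1 and 2.3 give
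$$
\mathfrak d=\dim\ker T_V^*=\operatorname{codim}\mathcal GH^2(\mathbb C^2).
$$
If $\Theta$ is the inner factor of $\mathcal G$, this codimension is the degree of $\det\Theta$, which is the inner factor of $\Delta$. $\square$

## From uniqueness to an adapted weight

We use the following result.

**Theorem** [8]. *If $\mathcal A$ is a Banach algebra and $\iota:H^\infty\to\mathcal A$ is a morphism with dense image, then the images of the invertible elements of $H^\infty$ are dense in the invertible elements of $\mathcal A$.*

**Lemma 3.1.** *Let $\varphi\in H^\infty$, let $e\subset E$ be measurable, and let $c>0$. Assume that $\omega(z,e)\ge c$ whenever $|\varphi(z)|\le c$. Then $\varphi$ can be approximated in $L^\infty(\mathbb R\setminus e)$ by invertible elements of $H^\infty$.*

*Proof.* Let $\mathcal A$ be the closure of $H^\infty$ in $L^\infty(\mathbb R\setminus e)$. It suffices to show that $m(\varphi)\ne0$ for every nonzero multiplicative functional $m$ on $\mathcal A$. By the corona theorem, $m|_{H^\infty}$ is the limit of evaluations at a net of points $z_k\in\mathbb C_+$.

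The outer function $W$ with $\log|W(z)|=\omega(z,e)$ has norm $1$ in $\mathcal A$. So $|m(W)|\le1$, and $\omega(z_k,e)\to0$. Hence $|m(\varphi)|\ge c$. $\square$

*Proof of Theorem 0.2, the necessity part.* Assume statement 2. By Theorem 2.1 there are $\varphi_\pm\in H^\infty$ and $\epsilon>0$ with
$$
\|r_\pm-\varphi_\pm\|_\infty\le1-\epsilon,\qquad \inf_{\mathbb C_+}|\varphi_+\varphi_-+s^2|>0. \tag{3.1}
$$

We first locate the points where $\varphi_+$ is small. Let $\chi=\chi_{\alpha_+}$. Off $E$ we have $\chi^2=\bar\alpha_+|\chi|^2$, so $\operatorname{Re}(\varphi_+\chi^2)\ge\epsilon|\chi|^2$ there. By the Poisson formula,
$$
\operatorname{Re}(\varphi_+\chi^2)(z)\ge c'-C\omega(z,E),\qquad c'>0 .
$$
Together with (3.1), this gives $c\in(0,1)$ such that
$$
|\varphi_+(z)|\le c\quad\Longrightarrow\quad|s(z)|\ge c\ \text{ and }\ \omega(z,E)\ge2c .
$$
Since $|s|\le1$, at such points
$$
\log c\le\log|s(z)|\le\omega(z,\{|s|\le\delta\})\log\delta,\qquad0<\delta<1 .
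$$
Fix $\delta$ so small that $\log c/\log\delta\le c$ and $\delta^2\le\epsilon/4$. Then $\varphi_+$ and $e=\{x\in E:|s|>\delta\}$ satisfy the hypothesis of Lemma 3.1. Choose an invertible $G\in H^\infty$ with $|G-\varphi_+|\le\epsilon/4$ off $e$, and put
$$
u=r_+/|r_+|\ \text{ on }\mathbb R\setminus e,\qquad u=G/|G|\ \text{ on }e .
$$

Off $e$ we have $|u-r_+|\le\delta^2$, hence $|u-G|\le1-\epsilon/2$. On $e$ we have $\bar uG=|G|$. Thus $\operatorname{Re}(\bar uG)$ is bounded below on $\mathbb R$ by a positive constant. So $T_u^*T_G=T_{\bar uG}$ is invertible, and therefore $T_u$ is invertible.

Since $u=\alpha_+$ off $E$, Lemma 2.4 gives $w_+\in A_2(E)$ such that $u=D_{w_+}/\overline{D_{w_+}}$ and $D_{w_+}$ has character $\alpha_+^{-1}$. The phase relation (0.2) holds for $s_+$ by construction. In particular $w_+$ is adapted.

Now let $w$ be any adapted weight, and let $u_\pm$ be as in Lemma 1.3. By Lemmas 1.1 and 1.3, $A_{u_-}$ is invertible. By Lemmas 2.3 and 2.4, $u_-=D/\bar D$, where $D$ is the Szegő function of an $A_2(E)$ weight and has character $\alpha_-^{-1}$. Choose $a>0$ so that
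$$
F=s/D-aD_w
$$
vanishes at $\infty$. Then $F\in\mathcal E(\alpha_+^{-1})$ and $A_{\bar u_+}F=0$. By Lemma 1.2, $F=0$. Hence $|s|^2/w=a^2|D|^2\in A_2(E)$, which proves 4.

For 5, take $w_-=|s|^2/w_+$. The phase relation for $s_-$ follows from the one for $s_+$ and (1.1). $\square$

*Proof of Corollary 0.2.* The distance to $H^\infty$ from a function with a jump is at least half the size of the jump [10, Chapter 1]. So if some $\kappa_k=1$, then $\operatorname{dist}(r_+,H^\infty)=1$, and statement 2 fails by Theorem 0.3.

Let all $\kappa_k<1$. Put
$$
D_0(z)=\prod_k(z-x_k)^{\kappa_k/2}(z+i)^{-\kappa_k/2},\qquad u_0=D_0/\bar D_0 .
$$
Then $|D_0|^2\in A_2(\mathbb R)$. The function $u_0$ is continuous on the circle $\mathbb R\cup\{\infty\}$, except that $u_0(x_k-0)=e^{i\pi\kappa_k}u_0(x_k+0)$.

Let $Z$ be the set of points of this circle at which $r_+$ has a unimodular one-sided limit. It is closed and contains $\mathbb R\setminus E$. It is not the whole circle, because $|r_+|<1$ a.e. on $E$. The unimodular limits of $r_+/u_0$ define a continuous function on $Z$. We can therefore write this function as $e^{i\theta}$, with $\theta$ real and continuous on the whole circle.

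Let $\tilde\theta$ be the conjugate function, and put $D=D_0e^{(i\theta-\tilde\theta)/2}$. Since $\theta$ is continuous, all real powers of $e^{\tilde\theta}$ belong to $A_2(\mathbb R)$. By the reverse Hölder inequality, multiplication by $e^{\pm\tilde\theta}$ preserves both $A_2(\mathbb R)$ and $A_2(E)$.

We have $D/\bar D=r_+$ off $E$. By compactness, $|r_+-D/\bar D|\to0$ uniformly as $|r_+|\to1$. So by Lemma 2.4 the weight
$$
w=|D|^2|_E\asymp e^{-\tilde\theta}\prod_k|x-x_k|^{\kappa_k}
$$
is adapted. Apply statements 3 and 4 of Theorem 0.2. $\square$

*Proof of Corollary 0.1.* The only jumps of $r_+$ are at $\pm2$, where $r_+(2-0)=-ia$ and $r_+(-2+0)=-ib$. If $|a|=1$, then $\kappa=-a/2$ at $2$. If $|b|=1$, then $\kappa=b/2$ at $-2$. If $|a|<1$, then $1-|s_+|^2$ is bounded below near $2$, and the factor $(2-x)^{a/2}$ does not affect the $A_2$ condition. The same holds for $b$. Apply Corollary 0.2. $\square$

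*Proof of Corollary 0.3.* By (0.2), $|s|=\sqrt{w_+w_-}$, which is in $A_2(E)$ by the Cauchy–Schwarz inequality. Conversely, let $w\in A_2(E)$, $w\le1$. Let $\alpha_+^{-1}$ be the character of $D_w$, and put $s_+=i\sqrt{1-w^2}\,D_w/\overline{D_w}$ on $\mathbb E_-$. Extend $s_+$ to $\mathbb T$ by symmetry and automorphy. Then statement 5 holds with $w_\pm=w$. $\square$

## Beyond homogeneous sets

For $n\ge2$ let $R_n=4^{-n}$ and $B_n=\{|z-R_n|<R_n/2\}$. Given a small $\ell>0$, put $d=\ell^{3/4}$ and $x_k=R_n+kd$ for $1\le k\le n$. Let $I_k$ be the closed interval of length $\ell$ centered at $x_k$. We take $\ell$ so small that these intervals are disjoint and
$$
C_n=I_1\cup\dots\cup I_n\subset[R_n,5R_n/4].
$$
The *flux* of a harmonic function around an interval is the increment of its conjugate along a counterclockwise loop about that interval, divided by $2\pi$.

**Lemma 4.1.** *Fix $n\ge2$ and $M$. The following holds for all sufficiently small $\ell$. Let $\int_{C_n}(w+w^{-1})\,dx\le M$. Let $v$ solve the Dirichlet problem in $B_n\setminus C_n$ with data $\log w$ on $C_n$ and data of modulus at most $M$ on $\partial B_n$. If the flux $\nu_k$ of $v$ around each $I_k$ lies in $2/n+2\mathbb Z$, then*
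$$
\int_{C_n}w\,dx\int_{C_n}w^{-1}dx\ge c_0n^3d^2, \tag{4.1}
$$
*where $c_0>0$ is an absolute constant.*

*Proof.* Put $\lambda=\log(1/\ell)$. The symbols $O$ and $o$ refer to $\ell\to0$ and depend only on $n$ and $M$. Let $\mu_k$ be the equilibrium measure of $I_k$, and let $y_k=\int\log w\,d\mu_k$. For $f>0$, Jensen's inequality gives
$$
\int_{I_k}f\,dx\ge c_1\ell\exp\int\log f\,d\mu_k
$$
with an absolute constant $c_1>0$. Taking $f=w+w^{-1}$, and then $f=w^{\pm1}$, we obtain
$$
\int|\log w|\,d\mu_k\le\lambda+O(1),\qquad
\int_{C_n}w\int_{C_n}w^{-1}\ge c_1^2\ell^2\sum_{k,m}e^{y_k-y_m}. \tag{4.2}
$$
If $|z-x_k|\ge\ell$, the harmonic measure of $\bar{\mathbb C}\setminus I_k$ at $z$ is at most $C\mu_k$. Hence $v=O(\lambda)$ outside the disks $|z-x_k|<\ell$.

Decompose
$$
v=v_0+\sum_{k=1}^n\big(\nu_k\log|z-x_k|+v_k\big),
$$
where $v_0$ is harmonic in $B_n$, and $v_k$ is harmonic off $I_k$ and vanishes at $\infty$. Comparing the means of $v$ on the circles of radii $\ell$ and $d/2$ about $x_k$, we get $\nu_k=O(1)$. The Fourier expansion of $v$ in $\ell\le|z-x_k|\le3\ell$ gives
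$$
v_k=O(\lambda\ell/|z-x_k|),\qquad |z-x_k|\ge2\ell .
$$
By the maximum principle $v_0=O(1)$ in $B_n$. So $v_0=c+o(1)$ on $C_n$, where $c=v_0(R_n)=O(1)$.

Let $U_k(z)=\int\log|z-x|\,d\mu_k(x)$, which equals $\log(\ell/4)$ on $I_k$. The function $v_k+\nu_k(\log|z-x_k|-U_k)$ is harmonic off $I_k$ and vanishes at $\infty$. Near $I_k$ it differs from $v$ by a continuous function. It is therefore the Poisson integral of its boundary values, and their $\mu_k$-mean is zero. Since $\lambda\ell/d\to0$, it follows that
$$
y_k=c+\nu_k\log\frac\ell4+\sum_{j\ne k}\nu_j\log|x_k-x_j|+o(1). \tag{4.3}
$$

Let $\nu=\sum\nu_k\in2\mathbb Z$. By (4.3),
$$
y_k=-\tfrac\lambda4(\nu_k+3\nu)+O(1).
$$
Averaging over $k$ and using (4.2), we get $3|\nu|\le4+o(1)$. Hence $\nu=0$.

If $\nu_m-\nu_k\ge4$ for some $k,m$, then $\ell^2e^{y_k-y_m}\ge\ell e^{O(1)}$. This is much larger than $d^2=\ell^{3/2}$, and (4.1) follows from (4.2).

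Otherwise the integers $\nu_j/2-1/n$ differ by at most $1$ and have sum $-1$. So one flux, say $\nu_k$, equals $2/n-2$, and all the others equal $2/n$. For $m\ne k$, (4.3) gives
$$
y_k-y_m=2\log\frac{4|x_k-x_m|}{\ell}+\frac2n\log\frac{(k-1)!\,(n-k)!}{(m-1)!\,(n-m)!}+o(1).
$$
The ratio of factorials equals $\binom{n-1}{m-1}\big/\binom{n-1}{k-1}\ge2^{-n}$. Hence $\ell^2e^{y_k-y_m}\ge(m-k)^2d^2$ for small $\ell$. Since $\sum_m(m-k)^2\ge(n^3-n)/12$, (4.1) again follows from (4.2). $\square$

*Proof of Theorem 0.4.* By Harnack's inequality there is $H_n\ge1$ such that $\max_{\partial B_n}h\le H_nh(\infty)$ for every positive harmonic function $h$ in the complement of $[-1,0]\cup\bigcup_{m\ge2}[R_m,5R_m/4]$. Choose $\ell=\ell_n$ by Lemma 4.1 with $M=nH_n$, and put
$$
E=[-1,0]\cup\bigcup_{n\ge2}C_n .
$$
Every point of $E$ lies in a nondegenerate interval contained in $E$, so the domain $\Omega$ is regular. A character is an arbitrary family of unimodular multipliers, one for the loop about each component $I$ of $\bigcup C_n$.

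Let $G(z,x)$ be the Green function of $\bar{\mathbb C}\setminus[-1,0]$, and put
$$
g_I(z)=|I|^{-1}\int_IG(z,x)\,dx .
$$
This function is positive, bounded and harmonic in $\Omega$. Its flux is $-1$ around $I$ and $0$ around the other components of $\bigcup C_n$. For $I\subset C_n$ we have $g_I(\infty)=O(2^{-n})$, so $\sum_Ig_I(\infty)<\infty$.

For any $t_I\in(0,1]$, the relation $\log|f|=-\sum t_Ig_I$ defines a bounded nonconstant function with multipliers $e^{2\pi it_I}$. Thus $\Omega$ is of Widom type.

Now let the character tend to the identity. For $I\subset C_2\cup\dots\cup C_N$ we may instead take real $t_I\to0$, of either sign. Then
$$
\liminf\frac{|f(\infty)|}{\|f\|_\infty}\ge\exp\Big(-\sum_{n>N}\sum_{I\subset C_n}g_I(\infty)\Big).
$$
As $N$ is arbitrary, the supremum of $|f(\infty)|$ over functions with the given character and $\|f\|_\infty\le1$ tends to $1$. In a Widom domain this property is equivalent to DCT ([6], quoted in [14]).

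Let $\alpha$ have multiplier $e^{2\pi i/n}$ about each component of $C_n$. Suppose that $w\in A_2(E)$ and that $D_w$ has character $\alpha$. Then $v=\log|D_w|^2$ has flux in $2/n+2\mathbb Z$ around these components. For large $n$,
$$
\int_E(w+w^{-1})\,dx\le n,\qquad \max_{\partial B_n}|v|\le H_n\int_{\mathbb T}|\log w\circ z|\,dm\le nH_n ,
$$
where $dm$ is normalized Lebesgue measure. So (4.1) holds. But $C_n$ lies in an interval of length $2nd$ centered on $E$. The $A_2(E)$ supremum of $w$ is therefore at least $c_0n/4$ for all large $n$, a contradiction. $\square$

## References

1. T. Aktosun, R. G. Newton, *Non-uniqueness in the one-dimensional inverse scattering problem*, Inverse Problems 1 (1985).
2. D. Arov, H. Dym, *Criteria for the strong regularity of $J$-inner functions and $\gamma$-generating matrices*, J. Math. Anal. Appl. 280 (2003).
3. L. Carleson, *On $H^\infty$ in multiply connected domains*, Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983.
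4. J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
5. L. Golinskii, A. Kheifets, F. Peherstorfer, P. Yuditskii, *Scattering theory for CMV matrices: uniqueness, Helson–Szegő and strong Szegő theorems*, arXiv:1008.3284.
6. M. Hasumi, *Hardy Classes on Infinitely Connected Riemann Surfaces*, Lecture Notes in Math. 1027, Springer, 1983.
7. V. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
8. A. Nicolau, D. Suárez, *Approximation by invertible functions of $H^\infty$*, Math. Scand. 99 (2006), 287–319.
9. F. Peherstorfer, A. Volberg, P. Yuditskii, *CMV matrices with asymptotically constant coefficients. Szegő–Blaschke class, scattering theory*, J. Funct. Anal. 256 (2009); arXiv:0710.5213.
10. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
11. M. Sodin, P. Yuditskii, *Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions*, J. Geom. Anal. 7 (1997).
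12. S. Treil, A. Volberg, *Wavelets and the angle between past and future*, J. Funct. Anal. 143 (1997).
13. S. Treil, *The stable rank of the algebra $H^\infty$ equals 1*, J. Funct. Anal. 109 (1992).
14. A. Volberg, P. Yuditskii, *On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length*, Comm. Math. Phys. 226 (2002); arXiv:math/0104156.
15. A. Volberg, P. Yuditskii, *Remarks on Nehari's problem, matrix $A_2$ condition, and weighted bounded mean oscillation*, arXiv:0803.2245.
16. M. Zinsmeister, *Espaces de Hardy et domaines de Denjoy*, Ark. Mat. 27 (1989).
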